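\documentclass[reqno, 11pt]{amsart}

\usepackage[margin = 1.15in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbO}{\mathbb{O}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\itree}[1]{\mathsf{I}_{#1}}
\newcommand{\ytree}[1]{\mathsf{Y}_{#1}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\sfO}{\mathsf{O}}
\newcommand{\sfS}{\mathsf{S}}

\title[The opetopic nerve theorem]{Opetopic algebras: The nerve theorem, one dimension at a time}
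\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short, elementary proof of the nerve theorem of Ho Thanh and
    Leena Subramaniam, which presents each category of coloured opetopic
    algebras as a localisation of the category of opetopic sets. The graph of a
    composition law on $m$-cells can be read as a set of $(m+1)$-cells. These
    new cells can be composed precisely when the law is unital and associative,
    and their composition is then unique, unital and associative. The theorem
    follows by repeating this step.
\end{abstract}

\maketitle

\begin{small}
    \tableofcontents
\end{small}

\section{Introduction}

This paper is about a way of trading an algebraic structure for \emph{cells of
higher dimension}. Take for example a directed graph, together with a rule $a$
that assigns to every path a parallel edge. We can record the rule by attaching,
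for each path $D$, one $2$-cell from $D$ to $a(D)$. Pasting such $2$-cells
produces a region bounded by a path and an edge, and we may ask whether that
boundary is always filled by a single $2$-cell. It is, exactly when $a$ is the
composition of a category. The fillers then give a rule for composing $2$-cells,
which is unital and associative because parallel $2$-cells are equal. We are
back where we started, one dimension higher, and continuing in this way builds
the opetopic nerve of the category.

Our aim is to show that the same argument proves the nerve theorem for all
opetopic algebras.

\subsection{Context}

Opetopes were introduced by Baez and Dolan \cite{BD} as the shapes of cells
having a tree of inputs and a single output. They can be generated by iterating
a construction on polynomial monads \cite{KJBM}, and they form a category $\bbO$
\cite{Cheng03, HT} whose presheaves are called opetopic sets.

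For $0 \leq k \leq n$, Ho Thanh and Leena Subramaniam \cite{HTLS} define a
category $\Alg_{k,n}$ of \emph{$(k,n)$-opetopic algebras}. Such an algebra has
cells in dimensions $n-k$ to $n$, and its $n$-cells can be composed along trees.
Monoids, categories and coloured planar operads are examples. The main theorem
of \cite{HTLS} says that a nerve functor $N : \Alg_{k,n} \to \Psh(\bbO)$ is a
fully faithful right adjoint, and induces an equivalence
\begin{equation}
    \label{eq:main}
    \Alg_{k,n} \simeq \sfA_{k,n}^{-1} \Psh(\bbO) .
\end{equation}
The right-hand side consists of the opetopic sets that have a single cell of
each shape of dimension $< n-k$, and in which every spine of an opetope of
dimension $> n$ has a unique filler.

The proof in \cite{HTLS} is indirect. The monad defining $\Alg_{k,n}$ is shown
to be a parametric right adjoint, so that Weber's nerve theorem \cite{Weber,
BMW} embeds $\Alg_{k,n}$ in presheaves on a category $\Lambda$ of free algebras.
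A functor $\dot h$ from a truncation of $\bbO$ to $\Lambda$ is then constructed,
and morphisms of $\Lambda$ are realised by $(n+2)$-opetopes, using a calculus of
addresses. Finally, the unit and counit of $\dot h_! \dashv \dot h^*$ are
computed as coends, by cases on the dimension, and further lifting lemmas take
care of the dimensions above $n+2$.

\subsection{Contributions}

We prove \eqref{eq:main} directly, for all $0 \leq k \leq n$
(theorem~\ref{th:nerve}). The proof consists of two short inductions on trees.
The first computes the boundary of a pasting of cells
(lemma~\ref{lem:boundary}), and is already needed to define the monad. The
second is the step described above (proposition~\ref{prop:step}). Since the
conclusion of that step is its own hypothesis in the next dimension, it treats
all the dimensions above $n$ alike. We use no general nerve theorem, no
auxiliary category of shapes, no coends and no addresses.

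Our only inputs are the Baez--Dolan construction, which is part of the
definition of opetopes, and the reflectivity of small orthogonality classes.
From \cite{HTLS} we take definitions only. In particular, we derive the
description of spines from the presentation of $\bbO$. A third induction, which
the equivalence does not need, shows that our functor $N$ is the one defined in
\cite{HTLS} (proposition~\ref{prop:comparison}). The other results of that
paper, on $\Lambda$ and on the ``algebraic trompe-l'\oe il'', are neither used
nor reproved.

\subsection{Outline}

Section~\ref{sec:polynomial} recalls trees and polynomial monads.
Section~\ref{sec:opetopes} recalls opetopes, and describes boundaries and
spines. The nerve theorem is proved in section~\ref{sec:nerve}.

\subsection{Related work}

Our description of the original proof refers to the 2019 preprint of
\cite{HTLS}. The theorem also appears in the published version and in
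\cite{LS}.

The ideas we use have several antecedents. Building opetopic sets one dimension
at a time, by placing cells in \emph{frames}, is the original approach of Baez
and Dolan \cite{BD}. So is the principle that unique fillers encode strict
algebras, which underlies their $0$-coherent algebras over an operad. Cheng
\cite{Cheng03b} identifies opetopic $0$- and $1$-categories with sets and
categories, by reading composites from fillers and axioms from the next
dimension. Closest to our method is the work of Finster, Allioux and Sozeau
\cite{FAS} in type theory. They define opetopic types coinductively, as towers
of pulled back and sliced monads, take unique filling as the \emph{definition}
of a coherent algebra, and obtain the $\infty$-groupoid of a type by iterating a
single step along such a tower. Their inductive definition of the slice monad
follows the same recursion as our formulas \eqref{eq:source}. Boundaries and
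pasting diagrams are also studied, from another definition of opetopic sets, by
Uemura \cite{Uemura}.

What we add is a complete proof along these lines of the theorem of \cite{HTLS},
for presheaves on $\bbO$ and for every $k$ and $n$.

\subsection{Preliminary category theory}
\label{sec:preliminaries}

Let $\mathcal{C}$ be a small category and $\Psh(\mathcal{C})$ its category of
presheaves. For a set $\sfJ$ of morphisms of presheaves, $\sfJ \perp X$ means
that $\Hom(f, X)$ is a bijection for each $f \in \sfJ$. The presheaves $X$ with
this property span a reflective subcategory \cite[theorem 1.39]{AR}. It is
written $\sfJ^{-1} \Psh(\mathcal{C})$, and the reflection onto it is the
\emph{Gabriel--Ulmer localisation} at $\sfJ$.

\section{Trees and polynomial monads}
\label{sec:polynomial}

The material of this section is standard, see \cite{Kock, KJBM}.

\subsection{Trees}

\begin{definition}[Polynomial functor]
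    A \emph{(finitary) polynomial endofunctor} $P$ is given by a set of
    \emph{colours} and a set of \emph{operations}. Each operation $b$ has an
    output colour $\tgt b$, a finite set $b^\bullet$ of \emph{inputs}, and a
    colour $\src_q b$ for each $q \in b^\bullet$.
\end{definition}

\begin{definition}[$P$-tree]
    Our trees are finite and rooted. At its upper end, an edge is either the
    output of a node or a \emph{leaf}. At its lower end, it is either an input
    of a node or the \emph{root}. A \emph{$P$-tree} has its edges decorated by
    colours and its nodes by operations, with a bijection between the input
    edges of each node and the inputs of its operation, so that input and output
    colours match. These trees have no non-trivial automorphisms, and we
    identify isomorphic ones.
\end{definition}

Every $P$-tree is, in a unique way, of one of two forms: a single edge
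$\itree{i}$ of colour $i$, or a tree $b \langle T_q \rangle_q$ whose lowest node
is decorated by $b$ and carries a $P$-tree $T_q$ on each input $q \in
b^\bullet$. Inductions on trees refer to this decomposition. When all the $T_q$
are single edges we obtain the \emph{corolla} $\ytree{b}$.

\begin{definition}[Substitution]
    \label{def:substitution}
    Let $T$ be a tree. For each node $p$ of $T$, let $U_p$ be a tree with a
    bijection from its leaves to the input edges of $p$. The tree $T[U_p]_p$ has
    as nodes those of all the $U_p$. Its edges are those of $T$ and of all the
    $U_p$, where the root of $U_p$ is identified with the output edge of $p$,
    and each leaf of $U_p$ with the corresponding input edge of $p$. Its root
    and leaves are those of $T$.
\end{definition}

\subsection{The Baez--Dolan construction}

A \emph{polynomial monad} $M$ is a polynomial endofunctor with a cartesian monad
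structure. Thus each colour has a unary identity operation, and an operation $b$
can be composed with operations $b_q$ such that $\tgt b_q = \src_q b$, the
result having $\sum_q b_q^\bullet$ as its inputs. By recursion, every $M$-tree
$T$ has a composite operation $\tgt T$. The composite of $\itree{i}$ is the
identity of $i$, and that of $b \langle T_q \rangle_q$ is $b$ composed with the
$\tgt T_q$. The same recursion gives a colour-preserving bijection $\wp_T$ from
the leaves of $T$ to the inputs of $\tgt T$. We use these bijections to form
$T[U_p]_p$ whenever $\tgt U_p$ is the decoration of $p$ for all $p$. The monad
laws of $M$ take the form
\begin{equation}
    \label{eq:laws}
    \tgt \ytree{b} = b , \qquad \tgt \big( T[U_p]_p \big) = \tgt T ,
\end{equation}
where $\wp_{\ytree{b}}$ is the evident bijection and $\wp_{T[U_p]_p} = \wp_T$.

\begin{theorem}[{\cite[sections 3.1 and 3.2]{KJBM}}]
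    For every polynomial monad $M$ there is a polynomial monad $M^+$ whose
    colours are the operations of $M$ and whose operations are the $M$-trees.
    The inputs of a tree $T$ are its nodes, coloured by their decorations, and
    its output colour is $\tgt T$. The identities are the corollas, and
    composition is substitution.
\end{theorem}

\section{Opetopes and opetopic sets}
\label{sec:opetopes}

\subsection{The category of opetopes}

\begin{definition}[Opetope]
    Starting from the identity monad $\fZ^0$ on sets, put $\fZ^{m+1} =
    (\fZ^m)^+$. The set $\bbO_m$ of \emph{$m$-opetopes} is the set of colours of
    $\fZ^m$.
\end{definition}

There is one $0$-opetope, the \emph{point}, and one $1$-opetope, the
\emph{arrow}. An $(m+1)$-opetope $\nu$ is an operation of $\fZ^m$, so it has a
target $\tgt \nu \in \bbO_m$ and sources $\src_p \nu \in \bbO_m$, for $p \in
\nu^\bullet$. If $m \geq 1$, then $\nu$ is a $\fZ^{m-1}$-tree with set of nodes
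$\nu^\bullet$. By convention, the arrow has one node and no edges, and we use
the notations $\ytree{\omega}$ and $\nu[\nu_p]_p$ also for the identity and
composition of $\fZ^0$, where both denote the arrow. The recursion defining
composites then reads, for opetopes of any dimension $\geq 2$,
\begin{equation}
    \label{eq:target}
    \tgt \itree{\phi} = \ytree{\phi} , \qquad
    \tgt \big( \omega \langle \nu_q \rangle_q \big) = \omega [\tgt \nu_q]_q .
\end{equation}
In the second case, $\wp$ sends a leaf $l$ of $\nu_q$ to the node
$\wp_{\nu_q}(l)$ of $\tgt \nu_q$.

\begin{definition}[The category $\bbO$, \cite{HT}]
    The objects of $\bbO$ are the opetopes. Its morphisms are generated by
    $\src_p : \src_p \nu \to \nu$ and $\tgt : \tgt \nu \to \nu$, for $\nu$ of
    dimension $\geq 1$ and $p \in \nu^\bullet$. There is one relation for each
    edge $e$ of each opetope $\nu$ of dimension $\geq 2$. We write it as it acts
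    on an element $x \in X_\nu$ of a presheaf:
    \begin{equation}
        \label{eq:relation}
        \left.
        \begin{array}{ll}
            \tgt \, \src_p x & \text{if $e$ is the output of $p$} \\
            \src_{\wp_\nu(e)} \tgt x & \text{if $e$ is a leaf}
        \end{array}
        \right\}
        =
        \left\{
        \begin{array}{ll}
            \src_q \src_{p'} x & \text{if $e$ is the input $q$ of $p'$} \\
            \tgt \, \tgt x & \text{if $e$ is the root.}
        \end{array}
        \right.
    \end{equation}
\end{definition}

The four combinations are the relations (Inner), (Glob1), (Glob2) and (Degen) of
\cite{HTLS}. We write $\bbO_{l,m}$ for the full subcategory of opetopes of
dimension between $l$ and $m$, and $\bbO_{\leq m}$ for $\bbO_{0,m}$. A presheaf
$X$ on $\bbO$ is an \emph{opetopic set}, and the elements of $X_\omega$ are its
\emph{cells of shape $\omega$}. A presheaf on $\bbO_{\leq m}$, such as the
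restriction $X_{\leq m}$, is an \emph{$m$-truncated} opetopic set.

\begin{definition}[Boundary and spine]
    Let $O[\nu]$ be the presheaf represented by $\nu$. Removing the identity of
    $\nu$ leaves the \emph{boundary} $\partial O[\nu]$. If $\nu$ is not the
    point, removing also the cell $\tgt : \tgt \nu \to \nu$ leaves the
    \emph{spine} $S[\nu]$. Let $\sfS_m$ be the set of inclusions $S[\nu] \to
    O[\nu]$, and $\sfO_m$ the set of inclusions $\emptyset \to O[\nu]$, for $\nu
    \in \bbO_m$. For $0 \leq k \leq n$, put
    \[
        \sfA_{k,n} = \bigcup_{m < n-k} \sfO_m \; \cup \; \bigcup_{m > n} \sfS_m .
    \]
\end{definition}

\subsection{Frames and pastings}

Let $X$ be an opetopic set, possibly truncated. Each of the data defined below
has a shape, and an equality between two of them includes the equality of their
shapes.

\begin{definition}[Frame]
    A \emph{face family} of shape $\nu$ consists of a cell of shape $\psi$ for
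    each generator $\psi \to \nu$. It is thus empty if $\nu$ is the point, and
    of the form $((x_p)_{p \in \nu^\bullet}, y)$ otherwise. It is a \emph{frame}
    if it satisfies the relations \eqref{eq:relation} of $\nu$, with $x_p$ in
    place of $\src_p x$ and $y$ in place of $\tgt x$. The faces of a cell $x$
    form a frame $\partial x$.
\end{definition}

\begin{definition}[Pasting]
    An \emph{$m$-pasting} $D$ of shape $\nu \in \bbO_{m+1}$ labels each node $p$
    of $\nu$ by a cell $D(p)$ of shape $\src_p \nu$, and each edge $e$ by an
    $(m-1)$-cell $D(e)$. We require that $D(e) = \tgt D(p)$ if $e$ is the output
    of $p$, and that $D(e) = \src_q D(p)$ if $e$ is the input $q$ of $p$. In
    particular, a $0$-pasting is just a $0$-cell.

    The \emph{boundary} $\partial D$ is the following face family of shape $\tgt
    \nu$. It is empty if $m = 0$. Otherwise, its entry at $\src_{\wp_\nu(l)}$ is
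    the label $D(l)$ of the leaf $l$, and its entry at $\tgt$ is the label of
    the root, which we denote by $\tau D$.
\end{definition}

As pastings are labelled trees, we use for them the notations $\itree{x}$,
$\ytree{x}$ and $x \langle D_q \rangle_q$. Suppose that $D$ and $(C_p)_p$ are
$m$-pastings with $\partial C_p = \partial (D(p))$ for every node $p$ of $D$.
Then the edges identified in definition~\ref{def:substitution} have equal
labels, so we obtain a pasting $D[C_p]_p$. It depends on $D$ only through its
shape and its edge labels. For $m = 0$ we have $\ytree{x} = x$ and $D[C] = C$.
Substitution preserves the root and the leaves, so \eqref{eq:laws} gives
\begin{equation}
    \label{eq:boundary}
    \partial \ytree{x} = \partial x , \qquad
    \partial \big( D[C_p]_p \big) = \partial D .
\end{equation}

\begin{lemma}
    \label{lem:frames}
    \begin{enumerate}
        \item The frames of shape $\nu \in \bbO_{m+1}$ are in natural bijection
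        with the pairs $(D, y)$ of a pasting $D$ of shape $\nu$ and an $m$-cell
        $y$ such that $\partial D = \partial y$.
        \item To extend an $m$-truncated opetopic set to an $(m+1)$-truncated
        one is to give, for each $\nu \in \bbO_{m+1}$, a set of cells and a
        function $\partial$ from it to the frames of shape $\nu$. To extend a
        morphism is to give functions on these sets that commute with
        $\partial$.
        \item For an opetopic set $X$, the morphisms $\partial O[\nu] \to X$ are
        the frames of shape $\nu$ in $X$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (1) Given a frame $((x_p)_p, y)$, label each node $p$ by $x_p$, and each
    edge by the common value of the two sides of its relation. This is a pasting
    $D$ with $\partial D = \partial y$. Conversely, if $\partial D = \partial
    y$, then both sides of the relation of $e$, evaluated on $((D(p))_p, y)$,
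    are equal to $D(e)$.

    (2) Generators raise the dimension by one. Hence $\bbO_{\leq m+1}$ is
    obtained from $\bbO_{\leq m}$ by adding the $(m+1)$-opetopes, the generators
    into them, and their relations.

    (3) A cell of $\partial O[\nu]$ is a non-empty path of generators ending at
    $\nu$, up to the relations. An application of a relation either leaves the
    last generator untouched, or rewrites the last two by a relation of $\nu$.
    So $\partial O[\nu]$ is the sum of the $O[\psi]$ over the generators $\psi
    \to \nu$, divided by the relations of $\nu$.
\end{proof}

From now on we write frames as pairs $(D, y)$. In particular, a cell $x$ of
positive dimension has $\partial x = (\sigma x, \tgt x)$ for a pasting $\sigma
x$, whose node labels are the $\src_p x$.

\begin{lemma}[Boundary of a pasting]
    \label{lem:boundary}
    The boundary of an $m$-pasting $D$ is a frame. For $m \geq 1$ it is $(\sigma
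    D, \tau D)$, where the $(m-1)$-pasting $\sigma D$ is given by
    \begin{equation}
        \label{eq:source}
        \sigma \itree{x} = \ytree{x} , \qquad
        \sigma \big( x \langle D_q \rangle_q \big) = (\sigma x) [\sigma D_q]_q .
    \end{equation}
\end{lemma}
\begin{proof}
    There is nothing to prove for $m = 0$. For $m \geq 1$ we use induction on
    $D$. The boundary of $\itree{x}$ has both its entries equal to $x$, so it is
    the frame $(\ytree{x}, x)$.

    Let $D = x \langle D_q \rangle_q$. By induction, $\partial D_q = (\sigma
    D_q, \src_q x)$ is a frame, that is, $\partial \sigma D_q = \partial \src_q
    x$. The pasting $C = (\sigma x)[\sigma D_q]_q$ is therefore defined. By
    \eqref{eq:boundary} we have $\partial C = \partial \sigma x = \partial \tgt
    x$, so $(C, \tgt x)$ is a frame. By \eqref{eq:target} it has the same shape
    as $\partial D$, and for a leaf $l$ of $D_q$ its entry at $\src_{\wp(l)}$ is
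    $D_q(l) = D(l)$. Since also $\tgt x = \tau D$, this frame is $\partial D$.
\end{proof}

\begin{lemma}[Spines]
    \label{lem:spine}
    For an opetopic set $X$, the morphisms $S[\nu] \to X$ are the pastings of
    shape $\nu$ in $X$, and restriction along $S[\nu] \to O[\nu]$ is the map $x
    \mapsto \sigma x$.
\end{lemma}
\begin{proof}
    Pastings of shape $\nu$ are represented by an opetopic set $G$, namely the
    colimit of the diagram with one representable for each node and each edge of
    $\nu$, and one generator for each incidence. By lemma~\ref{lem:boundary},
    lemma~\ref{lem:frames}(3) and the Yoneda lemma, the natural map $D \mapsto
    \partial D$ is induced by a morphism $\partial O[\tgt \nu] \to G$. Parts (1)
    and (3) of lemma~\ref{lem:frames} now say that
    \[
        \partial O[\nu] \;\cong\; G \sqcup_{\partial O[\tgt \nu]} O[\tgt \nu] .
    \]
    The map $\partial O[\tgt \nu] \to O[\tgt \nu]$ is injective and misses only
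    the identity. Pushouts are computed pointwise, so $G \to \partial O[\nu]$ is
    injective and misses only $\tgt$. It thus identifies $G$ with $S[\nu]$, and
    by construction it induces the map $(D, y) \mapsto D$.
\end{proof}

\section{The nerve theorem for opetopic algebras}
\label{sec:nerve}

\subsection{Opetopic algebras}

\begin{definition}[The pasting monad]
    For an $m$-truncated opetopic set $X$, let $\fZ^m X$ agree with $X$ in
    dimension $< m$. Its $m$-cells are the $m$-pastings of $X$: a pasting $D$ of
    shape $\nu$ is a cell of shape $\tgt \nu$, with frame $\partial D$. This is
    a presheaf by lemmas~\ref{lem:frames}(2) and~\ref{lem:boundary}. The unit
    and multiplication are identities in dimension $< m$, and in dimension $m$
    they are
    \[
        \eta(x) = \ytree{x} , \qquad
        \mu(\mathcal{D}) = \mathcal{D}[\mathcal{D}(p)]_p .
    \]
\end{definition}

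Here $\mathcal{D}$ is a pasting in $\fZ^m X$, so its edges are labelled by cells
of $X$ and its nodes by pastings of $X$, and the substitution makes sense. By
\eqref{eq:boundary}, $\eta$ and $\mu$ are morphisms of presheaves. The two sides
of each monad law have the same boundary, and they have the same shape and node
labels by the corresponding law of the polynomial monad $\fZ^m$. These data
determine a pasting, so we have defined a monad on $\Psh(\bbO_{\leq m})$.

\begin{definition}[Opetopic algebra]
    For $0 \leq k \leq n$, the category $\Alg_{k,n}$ is the category of those
    algebras $(X, a)$ of the monad $\fZ^n$ on $\Psh(\bbO_{\leq n})$ such that
    $X_\psi$ is a singleton whenever $\dim \psi < n-k$.
\end{definition}

\begin{remark}
    This is the category defined in \cite{HTLS}. Indeed, right Kan extension
    identifies $\Psh(\bbO_{n-k,n})$ with the $n$-truncated opetopic sets that
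    satisfy the singleton condition, and $\fZ^n$ preserves that condition. By
    lemma~\ref{lem:spine}, for $\omega \in \bbO_n$ we have
    \[
        (\fZ^n X)_\omega = \sum_{\tgt \nu = \omega} \Hom(S[\nu], X) ,
    \]
    where by adjunction the morphisms may be taken in $\Psh(\bbO_{n-k,n})$. This
    is the formula of \cite{HTLS}, whose unit and multiplication are likewise
    given by corollas and substitution.
\end{remark}

\begin{example}
    A $1$-pasting is a path in a graph, and $\Alg_{1,1}$ is the category of
    small categories. When there is a single $0$-cell, a $2$-pasting is a planar
    tree of operations with matching colours, and $\Alg_{1,2}$ is the category
    of coloured planar operads.
\end{example}

\begin{definition}[Composition]
    A \emph{composition} on an $m$-truncated opetopic set $X$ is a function $a$
    from $m$-pastings to $m$-cells such that $\partial a(D) = \partial D$ for
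    all $D$. No further axiom is imposed.
\end{definition}

\begin{lemma}
    \label{lem:axioms}
    The $\fZ^m$-algebra structures on $X$ are the compositions $a$ such that
    \begin{align}
        a(\ytree{x}) &= x
            && \text{for every $m$-cell $x$,} \tag{Unit} \label{eq:unit} \\
        a \big( D[C_p]_p \big) &= a(D)
            && \text{whenever $a(C_p) = D(p)$ for all $p$.}
            \tag{Assoc} \label{eq:assoc}
    \end{align}
\end{lemma}
\begin{proof}
    A composition is a morphism $\fZ^m X \to X$ that is the identity in
    dimension $< m$. So a morphism $a$ satisfies $a \eta = \mathrm{id}$ if and
    only if it is a composition satisfying \eqref{eq:unit}. Let $\mathcal{D}$ be
    an $m$-pasting in $\fZ^m X$, and put $C_p = \mathcal{D}(p)$. Then $D =
    (\fZ^m a)(\mathcal{D})$ is obtained by replacing each label $C_p$ by
    $a(C_p)$, and $\mu(\mathcal{D}) = D[C_p]_p$. Every pair $(D, (C_p)_p)$ as in
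    \eqref{eq:assoc} arises in this way, so \eqref{eq:assoc} is the law $a \circ
    \mu = a \circ \fZ^m a$.
\end{proof}

\subsection{The graph of a composition}

\begin{definition}[Graph]
    Let $a$ be a composition on an $m$-truncated opetopic set $X$. Its
    \emph{graph} $X^a$ is the $(m+1)$-truncated extension of $X$ whose
    $(m+1)$-cells are the frames $(D, a(D))$, the function $\partial$ being the
    inclusion.
\end{definition}

\begin{lemma}
    \label{lem:graph}
    \begin{enumerate}
        \item An opetopic set $W$ satisfies $\sfS_{m+1} \perp W$ if and only if,
        up to renaming its $(m+1)$-cells, $W_{\leq m+1}$ is the graph of a
        composition on $W_{\leq m}$.
        \item Let $a$ and $b$ be compositions on $m$-truncated opetopic sets $X$
        and $Y$. A morphism $f : X \to Y$ extends to $X^a \to Y^b$ if and only
        if $f(a(D)) = b(fD)$ for all $D$. The extension is then unique.
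    \end{enumerate}
\end{lemma}
\begin{proof}
    (1) By lemma~\ref{lem:spine}, $\sfS_{m+1} \perp W$ means that $\sigma$ is a
    bijection from $(m+1)$-cells to $m$-pastings. This holds in a graph.
    Conversely, if it holds, take $a = \tgt \circ \sigma^{-1}$ and rename each
    $(m+1)$-cell by its frame.

    (2) By lemma~\ref{lem:frames}(2), to extend $f$ is to choose for each $D$ a
    cell of $Y^b$ with frame $(fD, f(a(D)))$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}[Inductive step]
    \label{prop:step}
    A composition $a$ on an $m$-truncated opetopic set $X$ is a $\fZ^m$-algebra
    structure if and only if $X^a$ admits a composition. In that case, the
    composition $a^+$ of $X^a$ is unique, and it is a $\fZ^{m+1}$-algebra
    structure. If $(Y, b)$ is another $\fZ^m$-algebra, then every morphism $g :
    X^a \to Y^b$ is a morphism of $\fZ^{m+1}$-algebras.
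\end{proposition}
\begin{proof}
    A composition on $X^a$ must send an $(m+1)$-pasting $E$ to a cell with frame
    $\partial E = (\sigma E, \tau E)$. Hence there is at most one, and there is
    one if and only if
    \begin{equation}
        \label{eq:closed}
        a(\sigma E) = \tau E \qquad \text{for every $(m+1)$-pasting $E$ in $X^a$.}
    \end{equation}

    Suppose that $a$ is an algebra structure. We prove \eqref{eq:closed} by
    induction on $E$, using \eqref{eq:source}. For $E = \itree{x}$ it is
    \eqref{eq:unit}. Let $E = c \langle E_p \rangle_p$, with $c = (D, a(D))$. By
    induction, $a(\sigma E_p) = \tau E_p = D(p)$, so \eqref{eq:assoc} gives
    \[
        a(\sigma E) = a \big( D[\sigma E_p]_p \big) = a(D) = \tau E .
    \]

    Conversely, suppose that \eqref{eq:closed} holds. Taking $E = \itree{x}$
    gives \eqref{eq:unit}. Given $D$ and $(C_p)_p$ with $a(C_p) = D(p)$, form
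    the cells $c = (D, a(D))$ and $c_p = (C_p, a(C_p))$, and take $E = c \langle
    \ytree{c_p} \rangle_p$. Then $\sigma E = D[C_p]_p$ and $\tau E = a(D)$,
    which gives \eqref{eq:assoc}.

    It remains to check \eqref{eq:unit} and \eqref{eq:assoc} for $a^+$, and the
    equation $g(a^+(E)) = b^+(gE)$. In each case the two sides are $(m+1)$-cells
    of a graph, and they have the same frame, by \eqref{eq:boundary} and the
    definition of a composition. They are therefore equal.
\end{proof}

\subsection{The opetopic nerve functor}

Fix $0 \leq k \leq n$.

\begin{definition}[Nerve]
    Let $A = (X, a) \in \Alg_{k,n}$. By proposition~\ref{prop:step}, the rule
    $(Y, b) \mapsto (Y^b, b^+)$ turns $\fZ^m$-algebras into
    $\fZ^{m+1}$-algebras. The \emph{nerve} $NA$ is the opetopic set obtained by
    iterating it, that is, the union of
    \[
        X \;\subseteq\; X^a \;\subseteq\; (X^a)^{a^+} \;\subseteq\; \cdots .
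    \]
\end{definition}

\begin{theorem}[Nerve theorem, \cite{HTLS}]
    \label{th:nerve}
    The nerve is a fully faithful functor $N : \Alg_{k,n} \to \Psh(\bbO)$, whose
    essential image consists of the opetopic sets $W$ such that $\sfA_{k,n}
    \perp W$. It has a left adjoint $h$, which exhibits $\Alg_{k,n}$ as the
    Gabriel--Ulmer localisation $\sfA_{k,n}^{-1} \Psh(\bbO)$.
\end{theorem}
\begin{proof}
    Let $A = (X, a)$ and $B = (Y, b)$ be algebras. By lemma~\ref{lem:graph}(2),
    a morphism $X \to Y$ extends to $X^a \to Y^b$ exactly when it is a morphism
    of algebras, and then uniquely. By proposition~\ref{prop:step} the extension
    is again a morphism of algebras, so it extends uniquely to the next
    dimension, and so on. Truncation is thus a bijection from $\Hom(NA, NB)$ to
    $\Alg_{k,n}(A, B)$, and its inverse makes $N$ a fully faithful functor.

    Orthogonality to $\sfO_m$ for all $m < n-k$ is the singleton condition in
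    the definition of $\Alg_{k,n}$. Together with lemma~\ref{lem:graph}(1), this
    gives $\sfA_{k,n} \perp NA$. Conversely, let $\sfA_{k,n} \perp W$. By the
    same lemma, after renaming cells dimension by dimension, we have $W_{\leq
    m+1} = (W_{\leq m})^{a_m}$ for all $m \geq n$, where $a_m$ is a composition
    on $W_{\leq m}$. The graph of $a_m$ admits the composition $a_{m+1}$. So by
    proposition~\ref{prop:step}, $a_m$ is an algebra structure and $a_{m+1} =
    a_m^+$. Hence $W = N(W_{\leq n}, a_n)$.

    Thus $N$ is an equivalence onto $\sfA_{k,n}^{-1} \Psh(\bbO)$, and the last
    assertion follows from section~\ref{sec:preliminaries}.
\end{proof}

\begin{remark}
    By lemma~\ref{lem:spine}, each of the conditions $\sfA_{k,n} \perp W$ says
    that a set $W_\nu$ is the limit of a finite diagram, which is either empty
    or indexed by the nodes and edges of $\nu$. The theorem therefore presents
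    $\Alg_{k,n}$ by a projective sketch on $\bbO^{\mathrm{op}}$.
\end{remark}

\subsection{Comparison with the original nerve}

We finish by checking that $h \dashv N$ is the adjunction of \cite{HTLS}. For an
opetopic set $K$, let $FK \in \Alg_{k,n}$ be the free algebra on the restriction
of $K$ to $\bbO_{n-k,n}$. The nerve of $A$ is defined in \cite{HTLS} as the
right Kan extension to $\bbO$ of the presheaf $\Alg_{k,n}(\dot h -, A)$, for a
functor $\dot h : \bbO_{n-k,n+2} \to \Alg_{k,n}$ with the following properties.
\begin{enumerate}
    \item[(a)] On $\bbO_{n-k,n}$, it is the functor $FO[-]$.
    \item[(b)] For $\nu \in \bbO_{n+1}$, we have $\dot h \nu = FS[\nu]$. The
    morphism $\dot h \src_p$ is the image under $F$ of $O[\src_p \nu] \to
    S[\nu]$, and $\dot h \tgt$ classifies the $n$-cell of $FS[\nu]$ given by the
    identity of $S[\nu]$.
    \item[(c)] For $\xi \in \bbO_{n+2}$, we have $\dot h \xi = \dot h \tgt \xi$,
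    and $\dot h \tgt$ is the identity.
\end{enumerate}
The values of $\dot h$ on the generators $\src_p : \src_p \xi \to \xi$ are given
there by a formula in addresses. We shall not need it, as these values turn out
to be forced.

\begin{lemma}
    \label{lem:fillers}
    Let $A = (X, a) \in \Alg_{k,n}$.
    \begin{enumerate}
        \item Every frame in $NA$ whose shape has dimension $\geq n+2$ is the
        frame of a unique cell.
        \item For $\xi \in \bbO_{n+2}$, the map $(E, z) \mapsto z$ is a
        bijection from the frames of shape $\xi$ in $X^a$ to the cells of shape
        $\tgt \xi$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (1) In such a frame $(E, z)$, the cell $z$ and the composite of $E$ have the
    same frame and have dimension $> n$. So they are equal, and $(E, z)$ is a
    cell.

    (2) By (1), such a frame is determined by $E$, which is arbitrary, and $z =
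    (\sigma E, a(\sigma E))$. We must therefore show that every pasting $C$ of
    shape $\tgt \xi$ in $X$ is $\sigma E$ for a unique pasting $E$ of shape
    $\xi$ in $X^a$. We use induction on $\xi$. If $\xi$ is a single edge, then
    $C = \ytree{x}$ for a unique $x$, and $E = \itree{x}$.

    Let $\xi = \nu \langle \xi_p \rangle_p$, so that $\tgt \xi = \nu[\tgt
    \xi_p]_p$. By definition~\ref{def:substitution}, $C$ amounts to pastings
    $C_p$ of shape $\tgt \xi_p$, together with a labelling of the edges of $\nu$
    that agrees with $\partial C_p$ around each node $p$. By induction, $C_p =
    \sigma E_p$ for a unique $E_p$ of shape $\xi_p$. Since $\partial \tau E_p =
    \partial C_p$, setting $D(p) = \tau E_p$ completes the edge labelling to a
    pasting $D$ of shape $\nu$. By \eqref{eq:source}, $E = (D, a(D)) \langle E_p
    \rangle_p$ is a solution, and is the only one.
\end{proof}

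\begin{proposition}
    \label{prop:comparison}
    Exactly one functor $\dot h$ satisfies \textup{(a)}, \textup{(b)} and
    \textup{(c)}. The right Kan extension of $\Alg_{k,n}(\dot h -, A)$ to $\bbO$
    is isomorphic to $NA$, naturally in $A$.
\end{proposition}
\begin{proof}
    Let $A = (X, a)$. By lemma~\ref{lem:spine}, a morphism $FS[\nu] \to A$ is a
    pasting $D$ of shape $\nu$ in $X$, and its composites with $\dot h \src_p$
    and $\dot h \tgt$ are $D(p)$ and $a(D)$. So (a) and (b) say that
    $\Alg_{k,n}(\dot h -, A)$ is $X^a$ in dimensions $n-k$ to $n+1$.

    By the Yoneda lemma, completing these data to a functor satisfying (c)
    amounts to extending $X^a$, naturally in $A$, to an $(n+2)$-truncated
    opetopic set $W$ in which $W_\xi = W_{\tgt \xi}$ and $\tgt$ acts as the
    identity, for all $\xi \in \bbO_{n+2}$. By lemma~\ref{lem:frames}(2), this
    means choosing a natural section of each map in lemma~\ref{lem:fillers}(2).
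    These maps are natural bijections, so there is exactly one choice. For it,
    the cells of $W$ of shape $\xi$ correspond bijectively to the frames, and
    $W \cong (NA)_{\leq n+2}$ by lemma~\ref{lem:fillers}(1).

    Finally, let $K$ be an opetopic set. A morphism between the restrictions of
    $K$ and $NA$ to $\bbO_{n-k,n+2}$ extends uniquely to lower dimensions, where
    $NA$ consists of singletons. It extends uniquely to higher dimensions by
    lemmas~\ref{lem:frames}(2) and~\ref{lem:fillers}(1). Hence $NA$ is the right
    Kan extension of its restriction to $\bbO_{n-k,n+2}$.
\end{proof}

\end{document}
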